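\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\Tr}{T_{\rm reh}}
\newcommand{\Ts}{T_{\rm sph}}
\newcommand{\uf}{u_{\rm f}}
\newcommand{\mt}{\widetilde m}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\eV}{\,{\rm eV}}
\newcommand{\ee}{{\rm e}}
\newcommand{\Nf}{N_{B-L}^{\rm f}}

\title{\bf Leptogenesis bounds on the reheat temperature\\
for light hierarchical right-handed neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The lepton number conserving term in the flavored $C\!P$ asymmetries is known
to lower the reheat temperature required by thermal leptogenesis to
$10^8\GeV$, and later studies of non-degenerate spectra brought the scale to
about $10^6\GeV$. We show that the same term is sufficient at
$\Tr=1.2\times10^4\GeV$, in the see-saw model with three right-handed (RH)
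neutrinos, $M_3=3M_2=9M_1$ and vanishing initial abundances. The RH neutrinos
have GeV masses, and $\Tr$ is a hundred times lower than the temperature at
which their oscillations would normally generate the asymmetry. We give the
Yukawa matrix in closed form and solve the standard kinetic equations
analytically. We also derive an upper bound on the final asymmetry that holds
in this regime for every Yukawa matrix. Both results give
$\Tr\propto(M_1^2/\mt)^{1/3}$, where $\mt$ is the largest effective neutrino
mass. For $M_1=0.6\GeV$ and $\mt=90\,{\rm keV}$, allowed by direct searches,
they place the lowest reheat temperature between $2.8\times10^3$ and
$1.2\times10^4\GeV$. Finally, we show that such low values require large
entries in the see-saw orthogonal matrix.
\end{abstract}

\section{Introduction}

In leptogenesis \cite{fy} the RH neutrinos of the see-saw mechanism
\cite{seesaw} are also responsible for the baryon asymmetry of the Universe.
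If they are produced thermally, the observed asymmetry sets a lower bound on
the reheat temperature $\Tr$, and this is one of the few ways in which the
model constrains the history of the early Universe.

For a hierarchical spectrum, the upper bound on the total $C\!P$ asymmetry
\cite{di} leads to $\Tr\gtrsim10^9\GeV$ \cite{annals}. Blanchet and Di Bari
\cite{bdb} pointed out that the flavored $C\!P$ asymmetries contain an
extra-term to which that bound does not apply, and that it allows
$\Tr\simeq10^8\GeV$. The same couplings induce scatterings that equilibrate the
flavors \cite{antusch}. Including them, Racker, Pe\~na and Rius \cite{rpr}
reached $M_1\sim10^6\GeV$ with a heavier quasi-Dirac pair. Moffat et al.\
\cite{moffat} reached a similar scale for $M_2>3M_1$ and $M_3>3M_2$, using
cancellations in the light neutrino masses. In these scenarios $\Tr$ can be
below $M_1$ by a factor of about five. Lower values have been obtained with
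quasi-degenerate masses \cite{resonant}, with additional fields \cite{extra}
or with a non-thermal lepton population \cite{eky}.

The asymmetry can also be generated while light RH neutrinos are being
produced \cite{ars}. Drewes and Garbrecht \cite{dg} showed that with three
species this needs no degeneracy. The flavored source is then enhanced by
$T^2/\Delta M^2$, and one flavor can escape the washout while the others are
strongly coupled (see also \cite{nondeg,abada}). In that scenario the asymmetry
is created during the first oscillations, at
$T_{\rm osc}\sim(M_0\,\Delta M^2)^{1/3}$ with $M_0\simeq7\times10^{17}\GeV$.
For GeV splittings this is again $10^6\GeV$.

In this paper we keep the enhancement and the protected flavor of \cite{dg},
but we take $\Tr\ll T_{\rm osc}$, so that the epoch of the first oscillations
never occurs. We find that what remains of the source is sufficient down to
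$\Tr\simeq10^4\GeV$. This is four orders of magnitude below the value in
\cite{bdb} and one to two orders below those implied by \cite{rpr,moffat}. We
also show that no choice of the couplings can do much better in this regime. To
our knowledge both results are new. They are derived within the usual
momentum-averaged kinetic equations. These do not contain the source from
lepton doublet coherences, whose size at low temperatures is under discussion
\cite{doublet,lp}.

In Section 2 we fix the notation and state the kinetic equations. In Section 3
we reduce them for $\Tr\ll T_{\rm osc}$ and identify the source with the
extra-term of \cite{bdb}. In Section 4 we derive the lower bound on $\Tr$. In
Section 5 we construct a Yukawa matrix that comes close to it. In Section 6 we
discuss the experimental constraints, the tuning and the theoretical
uncertainties, and in Section 7 we conclude.

\section{General set-up}

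The RH neutrinos enter the Lagrangian through
\begin{equation}
{\cal L}\supset-h_{\alpha i}\,\overline{\ell_\alpha}\,N_i\,\tilde\Phi
-\tfrac12\,M_i\,\overline{N_i^c}\,N_i+{\rm h.c.}
\qquad(i=1,2,3,\quad\alpha=e,\mu,\tau)\,.
\end{equation}
Up to an unphysical sign, the light neutrino mass matrix is
$m_\nu=v^2\,h\,D_M^{-1}h^T$, with $v=174\GeV$ and $D_M={\rm diag}(M_i)$. We
label the light masses so that $m_1\le m_2\le m_3$ for either ordering. In the
parametrization of \cite{casas},
\begin{equation}\label{CI}
v\,h=U\,D_m^{1/2}\,\Omega\,D_M^{1/2}\,,\qquad\Omega^T\Omega=1\,,
\end{equation}
where $U$ is the lepton mixing matrix. We denote by $h_i$ and $\Omega_i$ the
columns of $h$ and $\Omega$. The effective neutrino masses are
\begin{equation}
\mt_i=\frac{v^2|h_i|^2}{M_i}=\sum_lm_l\,|\Omega_{li}|^2\,,\qquad
\mt\equiv\max_i\mt_i\,,
\end{equation}
and the active-sterile mixing of $N_i$ is $\theta_i^2=\mt_i/M_i$.

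Throughout the paper we assume that
\begin{enumerate}
\item the spectrum is hierarchical, $M_2\ge3M_1$ and $M_3\ge3M_2$;
\item the RH neutrinos are relativistic until the sphalerons freeze out,
$M_3\ll\Ts=131.7\GeV$ \cite{sph};
\item the radiation era, with $H=T^2/M_0$ and $M_0=7.1\times10^{17}\GeV$,
starts at $T=\Tr$ without RH neutrinos and without asymmetries.
\end{enumerate}
Abundances are normalized to that of one relativistic RH neutrino in
equilibrium. Then $\eta_B\simeq0.96\times10^{-2}\,\Nf$ \cite{annals}, where
$\Nf$ is the $B-L$ asymmetry at $\Ts$. The observed $\eta_B=6.1\times10^{-10}$
requires
\begin{equation}\label{obs}
\Nf=6.35\times10^{-8}\,.
\end{equation}

Let $-L_\alpha$ be the abundance of $B/3$ minus the lepton number of flavor
$\alpha$, so that $N_{B-L}=-\sum_\alpha L_\alpha$. We work below
$8.5\times10^4\GeV$, where all Standard Model Yukawa interactions are in
equilibrium \cite{eR}. The sum of the chemical potentials of $\ell_\alpha$ and
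of the Higgs field is then proportional to \cite{dggk}
\begin{equation}\label{C}
y_\alpha=\sum_\beta C_{\alpha\beta}L_\beta\,,\qquad
C=\frac1{711}\begin{pmatrix}257&20&20\\20&257&20\\20&20&257\end{pmatrix}.
\end{equation}

The two helicities of the RH neutrinos are described by density matrices $\rho$
and $\bar\rho$, equal to the identity in equilibrium. We use the
momentum-averaged equations of \cite{ars,dggk,abada,hlrs} in their linearized,
relaxation-time form,
\begin{align}
\frac{d\rho}{dt}&=-i\,[\omega,\rho]-\tfrac12\{\Gamma+\Gamma',\rho-1\}
+\sum_\alpha y_\alpha\,(\Gamma^\alpha-\Gamma'^\alpha)\,,\label{rho}\\
\frac{dL_\alpha}{dt}&=\tfrac12\,{\rm tr}\big[(\Gamma^\alpha-\Gamma'^\alpha)(\rho-1)
-(\Gamma^\alpha-\Gamma'^\alpha)^*(\bar\rho-1)\big]
-y_\alpha\,{\rm tr}\,(\Gamma^\alpha+\Gamma'^\alpha)\,.\label{L}
\end{align}
The equation for $\bar\rho$ follows from (\ref{rho}) by $h\to h^*$ and $y\to-y$.
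Here $\Gamma=\sum_\alpha\Gamma^\alpha$, $\Gamma'=\sum_\alpha\Gamma'^\alpha$ and
\begin{equation}
\omega=\frac{D_M^2+T^2h^\dagger h/4}{c\,T}\,,\qquad
\Gamma^\alpha_{ij}=\gamma\,T\,h^*_{\alpha i}h_{\alpha j}\,,\qquad
\Gamma'^\alpha_{ij}=s\,\frac{M_iM_j}{T}\,h_{\alpha i}h^*_{\alpha j}\,.
\end{equation}
The constant $c=36\,\zeta(3)/\pi^2=4.385$ comes from the thermal average of the
inverse momentum, and $\gamma=0.012$ \cite{dggk}. The relative normalization of
(\ref{rho}) and (\ref{L}) is fixed by the conservation of
$\sum_\alpha L_\alpha+{\rm tr}(\rho-\bar\rho)/2$ for $\Gamma'=0$. The
coefficient $s$ of the lepton number violating rate depends on how the momentum
average is taken \cite{abada,hlrs,colliders}. We therefore leave it free in the
range $10^{-3}\le s\le5\times10^{-2}$.

\section{The extra-term in the relativistic regime}

We split $\omega$ into the vacuum part $\omega_i=M_i^2/(cT)$ and the thermal
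part $V$. The regime of interest is the one where
\begin{equation}\label{regime}
H\ll|\omega_i-\omega_j|\,,\qquad T^2|h_j|^2/4\ll|M_i^2-M_j^2|
\qquad(i\ne j)
\end{equation}
at $T=\Tr$, and hence at all later times. The first condition is
$\Tr\ll T_{\rm osc}$. The second makes $V$ small compared with the frequency
differences, and with it $\Gamma=4\gamma c\,V\simeq0.2\,V$.

We write $\rho_{ii}=1-D_i+Q_i$ and $\bar\rho_{ii}=1-D_i-Q_i$, so that $D_i$ is
the deficit of $N_i$ and $Q_i$ is its helicity asymmetry. Under
(\ref{regime}) the off-diagonal elements follow their stationary values, up to
rapidly oscillating terms that average out. To lowest order,
\begin{equation}\label{offdiag}
\rho_{ij}=-\frac{\tfrac i2\,(\Gamma+\Gamma')_{ij}\,(D_i+D_j)+V_{ij}\,(D_i-D_j)}
{\omega_i-\omega_j}\,.
\end{equation}
The part proportional to $V$ cancels between $\rho$ and $\bar\rho$ in
(\ref{L}). No source arises for $Q_i$, because the terms that (\ref{offdiag})
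induces in $d\rho_{ii}/dt$ are unchanged by $h\to h^*$. The part of (\ref{L})
of second order in $\Gamma$ is
\begin{equation}\label{source}
\gamma^2c\,T^3\sum_iD_i\sum_{j\ne i}\frac{J_\alpha^{ij}}{M_j^2-M_i^2}\,,\qquad
J_\alpha^{ij}={\rm Im}\big[h^*_{\alpha i}h_{\alpha j}(h^\dagger h)_{ji}\big]\,.
\end{equation}
The same invariant appears in the lepton number conserving part of the decay
asymmetry \cite{crv},
\begin{equation}
\Delta\varepsilon_{i\alpha}=\frac1{8\pi|h_i|^2}\sum_{j\ne i}
\frac{M_i^2\,J^{ij}_\alpha}{M_j^2-M_i^2}\,,
\end{equation}
which is the extra-term of \cite{bdb}. The source (\ref{source}) is the
production rate $\Gamma_{ii}D_i$ times an effective asymmetry
$8\pi\gamma c\,(T/M_i)^2\Delta\varepsilon_{i\alpha}\simeq
1.3\,(T/M_i)^2\Delta\varepsilon_{i\alpha}$. This is the enhancement noted in
\cite{dg}.

We now use the variable $u=\Tr/T$, which runs from $1$ to $\uf=\Tr/\Ts$, and
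define
\begin{equation}
k_{\alpha i}=\frac{\gamma M_0|h_{\alpha i}|^2}{\Tr}\,,\qquad
k'_{\alpha i}(u)=\frac{sM_i^2u^2}{\gamma\Tr^2}\,k_{\alpha i}\,,\qquad
m_T=\frac{v^2\,\Tr}{\gamma M_0M_1}\,.
\end{equation}
The total rate of $N_i$ is $k_i=\sum_\alpha k_{\alpha i}=(M_i/M_1)\,\mt_i/m_T$,
so $m_T$ is the value of $\mt_1$ for which $N_1$ equilibrates at $T\sim\Tr$.
The kinetic equations become
\begin{align}
\frac{dD_i}{du}&=-\sum_\alpha(k_{\alpha i}+k'_{\alpha i})\,D_i\,,
\qquad D_i(1)=1\,,\label{rD}\\
\frac{dL_\alpha}{du}&=S_\alpha-\sum_i\big[k_{\alpha i}(y_\alpha-Q_i)
+k'_{\alpha i}(y_\alpha+Q_i)\big]\,,\label{rL}\\
\frac{dQ_i}{du}&=\sum_\alpha\big[k_{\alpha i}(y_\alpha-Q_i)
-k'_{\alpha i}(y_\alpha+Q_i)\big]\,,\label{rQ}
\end{align}
with
\begin{equation}\label{S}
S_\alpha=\frac{\gamma^2c\,M_0\Tr}{u^2}\sum_iD_i\sum_{j\ne i}
\frac{J_\alpha^{ij}}{M_j^2-M_i^2}\,.
\end{equation}
The products of $\Gamma$ and $\Gamma'$ give a second source, which lacks the
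factor $T^2/M^2$. We leave it out of (\ref{S}) and bound it separately in
Section 4.3.

The production is summarized by the function
\begin{equation}\label{psi}
\psi(k)=\sqrt k\int_1^\infty\frac{du}{u^2}\,\ee^{-k(u-1)}
\le\min\Big\{\frac1{\sqrt6}\,,\ \frac1{\sqrt k}\Big\}\,.
\end{equation}
The first bound is the Cauchy--Schwarz inequality, and the second follows from
$u\ge1$. Since $\psi(1)=0.4037$ and $1/\sqrt6=0.4082$, the choice $k=1$ is
almost optimal.

\section{Lower bound on $\Tr$}

Taken alone, the source (\ref{S}) grows without limit with the couplings. Two
effects restrain it, the washout and the smallness of the neutrino masses. We
treat them in turn, without any assumption on the flavor structure of $h$.

\subsection{Effect of the washout}

Let $\xi=(y_\alpha,Q_i)$ and $\chi={\rm diag}(C^{-1},1)$. Eqs.~(\ref{rL}) and
(\ref{rQ}) read $\chi\,d\xi/du=-K\xi+(S_\alpha,0)$, where $K$ is the symmetric
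matrix defined by
\begin{equation}\label{K}
\xi^TK\xi=\sum_{\alpha,i}\big[k_{\alpha i}(y_\alpha-Q_i)^2
+k'_{\alpha i}(y_\alpha+Q_i)^2\big]\,.
\end{equation}
Both $K$ and $dK/du$ are positive semi-definite. Let $w=(w_\alpha,w_i)$ solve
the adjoint equation $\chi\,dw/du=Kw$ with $w(\uf)=(1,1,1,0,0,0)$. Then
$d(w^T\chi\xi)/du=\sum_\alpha w_\alpha S_\alpha$, and therefore
\begin{equation}\label{adj}
\Nf=-\int_1^{\uf}du\,\sum_\alpha w_\alpha(u)\,S_\alpha(u)\,.
\end{equation}
The $w_\alpha$ play the role of flavored efficiency factors.

We control them with an energy estimate of a kind that is standard for
dissipative equations. Put $n=w^T\chi w$ and $P=w^TKw$. From (\ref{C}),
$n(\uf)=79/11$. Moreover
\begin{equation}
\frac{dn}{du}=2P\,,\qquad
\frac{dP}{du}=2\,w^TK\chi^{-1}Kw+w^T\frac{dK}{du}\,w\ge\frac{2P^2}{n}\,,
\end{equation}
by the Cauchy--Schwarz inequality. The ratio $r=P/n$ is thus non-decreasing,
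and $n(u)\le n(\uf)\exp[-2\,r(u)(\uf-u)]$. Maximizing $P=rn$ over $r$ gives
\begin{equation}\label{P}
P(u)\le\frac{79}{22\,\ee\,(\uf-u)}
\end{equation}
for all values of the couplings.

It remains to relate the source to $P$. Since $\sum_\alpha J_\alpha^{ij}=0$, we
can subtract $w_j$ from all the $w_\alpha$ and write
\begin{equation}
\sum_\alpha w_\alpha J_\alpha^{ij}
={\rm Im}\big[(h_i^\dagger W_jh_j)(h_j^\dagger h_i)\big]\,,\qquad
W_j={\rm diag}_\alpha(w_\alpha-w_j)\,.
\end{equation}
In the first factor, the component of $h_i$ along $h_j$ makes the product real.
The orthogonal component has length $|h_i\times h_j|/|h_j|$, because
$|h_i\times h_j|^2=|h_i|^2|h_j|^2-|h_i^\dagger h_j|^2$. Hence
\begin{equation}
\Big|\sum_\alpha w_\alpha J_\alpha^{ij}\Big|\le|h_i\times h_j|\,|h_i|\,|W_jh_j|\,.
\end{equation}
By (\ref{K}), $\sum_j|W_jh_j|^2\le\Tr P/(\gamma M_0)$. We insert this in
(\ref{adj}), apply the Cauchy--Schwarz inequality to the sum over $j$, and use
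$D_i\le\ee^{-k_i(u-1)}$ together with (\ref{P}). The result is
\begin{equation}\label{step}
|\Nf|\le\sqrt{\frac{79}{22\,\ee}}\;\gamma c\,\Tr^2\sum_iB_i
\int_1^{\uf}\frac{\sqrt{k_i}\,\ee^{-k_i(u-1)}}{u^2\sqrt{\uf-u}}\,du\,,\qquad
B_i^2=\sum_{j\ne i}\frac{|h_i\times h_j|^2}{(M_j^2-M_i^2)^2}\,.
\end{equation}
To estimate the integral we use
\[
\frac1{\sqrt{\uf-u}}\le\frac1{\sqrt{\uf}}+\frac{u}{\uf\sqrt{\uf-u}}\,.
\]
The first term gives at most $\psi(k_i)/\sqrt{\uf}$. In the second we use
$\sqrt k\,\ee^{-kx}\le(2\ee x)^{-1/2}$ and
$\int_1^{\uf}du/[u\sqrt{(u-1)(\uf-u)}\,]=\pi/\sqrt{\uf}$. Thus
\begin{equation}\label{general}
|\Nf|\le1.15\,\gamma c\,\Tr^{3/2}\,\Ts^{1/2}\sum_iB_i
\Big[\psi(k_i)+\frac{1.35}{\uf}\Big]\,.
\end{equation}

\subsection{Effect of the neutrino masses}

The columns of $h$ can be long only if they are almost parallel \cite{ks}, and
this limits $B_i$. For distinct $i,j,l$ the orthogonality of $\Omega$ gives
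$\Omega_i\times\Omega_j=\pm\Omega_l$. With $x_a=|\Omega_{al}|^2$,
Eq.~(\ref{CI}) then yields
\begin{equation}
|h_i\times h_j|^2=\frac{M_iM_j}{v^4}\,(m_2m_3\,x_1+m_1m_3\,x_2+m_1m_2\,x_3)\,.
\end{equation}
We subtract $m_3\mt_l$ from the bracket and use $x_1\le1+x_2+x_3$. The
difference is at most $m_3(m_2-m_1)-x_3(m_3-m_2)(m_3+m_1)$, so that
\begin{equation}\label{cross}
|h_i\times h_j|^2\le\frac{M_iM_j}{v^4}\,m_3\,(\mt+m_2)\,.
\end{equation}
For a hierarchical spectrum, $M_1\sqrt{M_iM_j}/|M_j^2-M_i^2|$ is at most
$\sqrt3/8$, $3/80$ and $\sqrt3/24$ for the pairs $12$, $13$ and $23$
respectively. Therefore
\begin{equation}\label{B}
B_i\le t_i\,\frac{\sqrt{m_3(\mt+m_2)}}{v^2M_1}\,,\qquad
(t_1,t_2,t_3)=(0.220,\ 0.229,\ 0.082)\,.
\end{equation}

When $\mt$ is large, only one RH neutrino can equilibrate slowly. Indeed, the
normalization of the rows of $\Omega$ implies $\mt_l\le\mt_i+\mt_j+3m_3$. For
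the two species with the largest effective masses this gives
$\mt+m_2\le2\mt_i+4m_3$. Using (\ref{psi}) and $k_i\ge\mt_i/m_T$, we find for
both of them
\begin{equation}\label{mbar}
\psi(k_i)^2\,(\mt+m_2)\le\bar m\equiv
\min\Big\{\frac{\mt+m_2}{6}\,,\ 2m_T+m_3\Big\}\,.
\end{equation}

\subsection{The bound}

We insert (\ref{B}) and (\ref{mbar}) in (\ref{general}). The result is largest
when the remaining species, for which we only use $\psi\le1/\sqrt6$, has the
largest $t_i$. We obtain
\begin{equation}\label{bound}
\boxed{\;|\Nf|\le1.15\,\gamma c\,\frac{\Tr^{3/2}\sqrt{\Ts\,m_3}}{v^2M_1}
\Big[\Big(0.094+\frac{0.72}{\uf}\Big)\sqrt{\mt+m_2}+0.302\,\sqrt{\bar m}\,\Big]\,.\;}
\end{equation}
This inequality holds for every solution of (\ref{rD})--(\ref{S}) and for every
$s\ge0$. Its right-hand side increases with $\Tr$ and with $\mt$, so it turns
(\ref{obs}) into a lower bound on $\Tr$. For $\uf\gg1$ and $\mt\gg m_T$,
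\begin{equation}\label{Tminus}
\Tr\gtrsim4\times10^3\GeV\,\Big(\frac{M_1}{0.6\GeV}\Big)^{2/3}
\Big(\frac{90\,{\rm keV}}{\mt}\Big)^{1/3}\Big(\frac{0.051\eV}{m_3}\Big)^{1/3}.
\end{equation}

The source left out of (\ref{S}) is, per unit time,
\[
2\gamma s\,c\,T\sum_{i\ne j}D_i\,\frac{M_iM_j}{M_j^2-M_i^2}\,
{\rm Im}\big[h^*_{\alpha i}h_{\alpha j}(h^\dagger h)_{ij}\big]\,.
\]
We have $|w_\alpha|^2\le C_{\alpha\alpha}\,n(\uf)<2.6$ and
$\int\gamma T|h_i|^2D_i\,dt\le1$. By (\ref{adj}), this source changes $\Nf$ by
at most
\begin{equation}\label{rem}
14.2\,s\sum_{i\ne j}\frac{M_iM_j\,|h_j|^2}{|M_j^2-M_i^2|}\,.
\end{equation}

As a benchmark we take
\begin{equation}\label{bench}
(M_1,M_2,M_3)=(0.6,\ 1.8,\ 5.4)\GeV\,,\qquad\mt=90\,{\rm keV}\,,\qquad
m_3=0.051\eV\,.
\end{equation}
At $\Tr=2.8\times10^3\GeV$ one has $\uf=21.3$ and $m_T=16.6\eV$. The bound
(\ref{bound}) is then $5.13\times10^{-8}$, and (\ref{rem}) is at most
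$0.91\times10^{-8}$. Their sum falls short of (\ref{obs}), and so every Yukawa
matrix compatible with (\ref{bench}) needs
\begin{equation}\label{lower}
\Tr>2.8\times10^3\GeV\,.
\end{equation}

\section{Approaching the lower bound}

The derivation above indicates what an efficient model should look like. One RH
neutrino should have $k_i\simeq1$, the other two should have large parallel
couplings, and one flavor should be washed out at a rate of order $1/\uf$. We
let these roles be played by $N_1$, by $N_2$ and $N_3$, and by the muon flavor.
The large couplings are in the tau flavor, where the experimental limits are
weakest.

\subsection{The Yukawa matrix}

We start from a real mass matrix $m^0=U\,{\rm diag}(-m_1,m_2,m_3)\,U^T$ with
normal ordering and Dirac phase $\delta=\pi$. We take
$\sin^2\theta_{12}=0.307$, $\sin^2\theta_{23}=0.561$,
$\sin^2\theta_{13}=0.02195$, $\Delta m^2_{21}=7.49\times10^{-5}\eV^2$ and
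$\Delta m^2_{31}=2.534\times10^{-3}\eV^2$, in agreement with the global fit
\cite{nufit}. Then $U_{\tau l}^2=(0.2467,\,0.3239,\,0.4294)$. We fix $m_1$ by
requiring that the $\tau\tau$ cofactor of $m^0$ vanish,
\begin{equation}
\frac{U_{\tau1}^2}{m_1}=\frac{U_{\tau2}^2}{m_2}+\frac{U_{\tau3}^2}{m_3}\,.
\end{equation}
This gives $(m_1,m_2,m_3)=(6.4,\,10.8,\,50.7)\,{\rm meV}$. The $e$--$\mu$ block
of $m^0$ now has rank one. It can be written as $d_\alpha d_\beta$, with
\begin{equation}
d_\mu^2=m^0_{\mu\mu}=0.0314\eV\,,\qquad d_e^2\simeq10^{-5}\eV\,.
\end{equation}

We complete $d$ to a real vector with a free component $d_\tau$, and denote the
flavor unit vectors by $\hat\mu$ and $\hat\tau$. Then
$m^0-dd^T=\hat\tau b^T+b\,\hat\tau^T$, where
\begin{equation}
b_{e,\mu}=m^0_{e\tau,\mu\tau}-d_{e,\mu}\,d_\tau\,,\qquad
b_\tau=\tfrac12\,(m^0_{\tau\tau}-d_\tau^2)\,.
\end{equation}
A matrix of this form can be generated by two RH neutrinos with arbitrarily
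large couplings \cite{ks,gavela}. For real parameters $a$ and $q$ we put
$g^\pm=a\,\hat\tau\pm b/(2a)$ and $R=1+iq\,\hat\mu\,\hat\tau^T$, and we define
\begin{equation}\label{texture}
h_1=\frac{\sqrt{M_1}}v\,R\,d\,,\qquad
h_2=\frac{\sqrt{M_2}}v\,R\,g^+\,,\qquad
h_3=i\,\frac{\sqrt{M_3}}v\,R\,g^-\,.
\end{equation}
Since $g^+g^{+T}-g^-g^{-T}=\hat\tau b^T+b\,\hat\tau^T$, the see-saw formula
gives exactly $m_\nu=R\,m^0R^T$. The correction of first order in $q$ is purely
imaginary, so the masses and the $|U_{\alpha l}|$ change only at order $q^2$.

We choose $M_3=3M_2=9M_1$ and
\begin{equation}
d_\tau^2=m_T\,,\qquad a^2\gg m_T\,,\qquad|q|\ll1\,.
\end{equation}
Then $\mt\simeq\mt_2\simeq\mt_3\simeq a^2$, and the rates are
\begin{equation}\label{rates}
k_1\simeq1\,,\qquad k_3\simeq3k_2\simeq\frac{9a^2}{m_T}\gg1\,,\qquad
k_\mu\equiv\sum_ik_{\mu i}\simeq\frac{m^0_{\mu\mu}+12\,q^2a^2}{m_T}\,.
\end{equation}
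The electron flavor is decoupled, and we set $L_e=0$. We will take
$k_\mu\sim1/\uf\ll1$. The production, which ends when $u$ is a few, is then
separated from the muon washout, which acts over the whole range $u<\uf$.

\subsection{Production}

From (\ref{texture}), with $g=g^+$ for $j=2$ and $g=g^-$ for $j=3$,
\begin{equation}
J_\mu^{1j}=\frac{M_1M_j}{v^4}\,q\,(d_\mu g_\tau-d_\tau g_\mu)(d_\tau g_\tau+d_eg_e)
\simeq\frac{M_1M_j}{v^4}\,q\,d_\mu d_\tau\,a^2\,,
\end{equation}
and $J_\tau^{1j}\simeq-J_\mu^{1j}$. The other invariants $J_\mu^{ij}$ have the
same order of magnitude. However, they multiply $D_2$ or $D_3$, which decay
within $\Delta u\sim1/k_2$, so their relative contribution is ${\cal O}(1/k_2)$.
The lepton number violating source is suppressed by
$sM_iM_j/(\gamma T^2)$ and is negligible. Integrating (\ref{S}), the muon
asymmetry produced is
\begin{equation}\label{L0}
L_0=\gamma c\,\psi(1)\,f\,\frac{q\,a}{\sqrt{m_T}}\,
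\frac{\Tr^2\sqrt{m^0_{\mu\mu}\,\mt}}{v^2M_1}\,,\qquad
f=\sum_{j=2,3}\frac{M_1M_j}{M_j^2-M_1^2}=\frac{39}{80}\,.
\end{equation}
Reversing the sign of $q$ reverses that of all asymmetries. It is therefore
enough to compute $|\Nf|$, and we take $L_0>0$.

The largest correction to (\ref{L0}) comes from the thermal masses, and it can
be resummed. Once $N_2$ and $N_3$ are in equilibrium, the stationary equation
for $\rho_{j1}$ is
\begin{equation}
\sum_{l=2,3}\big[(\omega_j-\omega_1)\,\delta_{jl}+\zeta\,(h^\dagger h)_{jl}\big]\rho_{l1}
=\zeta\,(h^\dagger h)_{j1}\,D_1\,,\qquad\zeta=\frac{T}{4c}\,(1-2i\gamma c)\,,
\end{equation}
where we neglect $|h_1|^2$ against $|h_2|^2$. The matrix $h^\dagger h$ is
dominated by its tau part, which has rank one. The solution is thus the lowest
order one with $\zeta$ replaced by $\zeta/(1+\zeta\Sigma)$, where
$\Sigma=\sum_{j=2,3}|h_j|^2/(\omega_j-\omega_1)$. Both the source and the
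production rate of $N_1$ are proportional to the imaginary part of this
quantity. They are therefore multiplied by
\begin{equation}
\frac1{|1+\zeta\Sigma|^2}\ge1-\frac{2\sigma}{u^2}\,,\qquad
\sigma=\frac{\Tr^2}4\sum_{j=2,3}\frac{|h_j|^2}{M_j^2-M_1^2}\,.
\end{equation}
The slower production only helps, since it gives $D_1\ge\ee^{-(u-1)}$. The
average of $u^{-2}$ with weight $u^{-2}\ee^{-u}$ on $u\ge1$ is $0.58$. Hence the
muon asymmetry produced is at least
\begin{equation}\label{L1}
L_1=(1-1.16\,\sigma)\,L_0\,.
\end{equation}

\subsection{Washout}

After the production the three RH neutrinos are in chemical equilibrium with
the tau flavor, $Q_i=y_\tau$. For $N_1$ this holds with a delay
$\Delta u\sim1$, which affects the result at order $1/\uf$. The slow variables
are $L_\mu$ and $L_T=L_\tau+\sum_iQ_i$, with initial values $L_1$ and $-L_1$.
Summing (\ref{rL}) and (\ref{rQ}), and putting $k'=\sum_ik'_{\tau i}$, we find
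\begin{equation}
\frac{dL_\mu}{du}=-k_\mu\,(y_\mu-y_\tau)\,,\qquad
\frac{dL_T}{du}=k_\mu\,(y_\mu-y_\tau)-4k'\,y_\tau\,.
\end{equation}
The lepton number violating rate of the muon flavor is below one percent of
$k_\mu$ for our masses and has been dropped. Eq.~(\ref{C}) gives
\begin{equation}
y_\tau=\frac{257L_T+20L_\mu}{1482}\,,\qquad
y_\mu-y_\tau=\lambda L_\mu-\nu y_\tau\,,\qquad
N_{B-L}=-\nu\,(L_\mu+3y_\tau)\,,
\end{equation}
with $\lambda=277/771$ and $\nu=237/257$. Putting $\kappa=237/1482$, the system
becomes
\begin{equation}\label{slow}
\frac{dL_\mu}{du}=-\lambda k_\mu L_\mu+\nu k_\mu y_\tau\,,\qquad
\frac{dy_\tau}{du}=\kappa\lambda k_\mu L_\mu
-\Big(\kappa\nu k_\mu+\frac{d\Lambda}{du}\Big)\,y_\tau\,.
\end{equation}
The initial value of $y_\tau$ is $-\kappa L_1$, and
\begin{equation}
\Lambda(u)=\Lambda_{\rm f}\,\frac{u^3}{\uf^3}\,,\qquad
\Lambda_{\rm f}=\frac{1028}{1482}\,\frac{sM_0}{3\,\Ts^3}\sum_i|h_{\tau i}|^2M_i^2\,.
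\end{equation}

On the scale of $\uf$ we can start the evolution at $u=0$. As long as
$L_\mu\ge0$, the second equation in (\ref{slow}) implies
$y_\tau\ge-\kappa L_1\ee^{-\Lambda}$. The first one then gives
\begin{equation}\label{F}
L_\mu(u)\ge L_1\,\ee^{-\lambda k_\mu u}\,F\,,\qquad
F=1-\kappa\nu\,k_\mu\uf\int_0^1dx\;\ee^{\lambda k_\mu\uf x-\Lambda_{\rm f}x^3}\,.
\end{equation}
If $F>0$, then $L_\mu$ never vanishes and (\ref{F}) holds up to $\uf$. For
$\Lambda_{\rm f}\gg1$ the negative part of $y_\tau(\uf)$ is exponentially small,
and we arrive at
\begin{equation}\label{final}
|\Nf|\ge\nu\,F\,(1-1.16\,\sigma)\,\ee^{-\lambda k_\mu\uf}\,L_0\,.
\end{equation}

\subsection{The final asymmetry}

By (\ref{rates}) and (\ref{L0}), the main dependence on $q$ is
$q\exp(-12\lambda\uf q^2a^2/m_T)$. This is largest for
$q^2a^2=m_T/(24\lambda\uf)$. At leading order, that is for $F\to1$,
$\sigma\to0$ and $m^0_{\mu\mu}\ll12q^2a^2$, the maximum is
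\begin{equation}\label{opt}
\boxed{\;|\Nf|\simeq\frac{\nu\,f\,\psi(1)}{\sqrt{24\,\ee\,\lambda}}\,\gamma c\,
\frac{\Tr^{3/2}\sqrt{\Ts\,m^0_{\mu\mu}\,\mt}}{v^2M_1}\,,\qquad
\frac{\nu\,f\,\psi(1)}{\sqrt{24\,\ee\,\lambda}}=0.0375\,.\;}
\end{equation}
It has the same form as the upper bound (\ref{bound}), and it reaches the
observed value at
\begin{equation}\label{Tplus}
\Tr\simeq1.0\times10^4\GeV\,\Big(\frac{M_1}{0.6\GeV}\Big)^{2/3}
\Big(\frac{90\,{\rm keV}}{\mt}\Big)^{1/3}.
\end{equation}
This exceeds (\ref{Tminus}) by a factor $2.4$.

We now keep the corrections and evaluate (\ref{final}) for the benchmark
(\ref{bench}), with
\begin{equation}
\Tr=1.2\times10^4\GeV\,,\qquad a^2=9\times10^4\eV\,,\qquad
d_\tau^2=m_T=71.1\eV\,,\qquad|q|=10^{-3}\,.
\end{equation}
The neglected terms are controlled by $H/(\omega_2-\omega_1)=4\times10^{-6}$,
$1/k_2=3\times10^{-4}$, $m_T/a^2=8\times10^{-4}$ and $1/\uf=0.011$. The
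quantities that enter (\ref{final}) are
\begin{equation}
L_0=1.55\times10^{-7},\quad\sigma=0.087\,,\quad k_\mu\uf=1.425\,,\quad
\lambda k_\mu\uf=0.512\,,\quad\Lambda_{\rm f}\simeq3.5\times10^4\,s\,.
\end{equation}
For $s\ge10^{-3}$ we use $\ee^{0.512x}\le1+0.67x$ and extend the integral in
(\ref{F}) to infinity. It is then at most $0.302$, so $F\ge0.936$. Therefore
\begin{equation}\label{result}
|\Nf|\ge0.922\times0.936\times0.899\times0.599\times L_0=7.2\times10^{-8}\,,
\qquad|\eta_B|\ge6.9\times10^{-10}\,.
\end{equation}
The observed value is obtained by choosing the sign of $q$ and reducing its
modulus. Together with (\ref{lower}), this places the lowest reheat temperature
for the benchmark in the interval
\begin{equation}\label{window}
2.8\times10^3\GeV<\Tr^{\rm min}\le1.2\times10^4\GeV\,.
\end{equation}

\section{On the validity of the results}

In the model of Section 5 the RH neutrinos mix almost only with $\nu_\tau$,
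with
\begin{equation}
(\theta_1^2,\theta_2^2,\theta_3^2)=(1.2\times10^{-7},\ 5\times10^{-5},\ 1.7\times10^{-5})\,.
\end{equation}
The muon mixings are below $10^{-10}$ and the electron mixings are smaller
still. The DELPHI limit is about $6\times10^{-5}$ at $2\GeV$, is weaker at
lower masses, and is about $2\times10^{-5}$ at the mass of $N_3$ \cite{delphi}.
Beam dump limits on tau mixing end below the tau mass, and at $0.6\GeV$ they are
of order $10^{-6}$ \cite{dumps}. The benchmark is thus allowed, though not by
a wide margin. By (\ref{Tplus}), halving $\theta_{2,3}^2$ would raise $\Tr$ by
$26\%$.

The decay $N_1\to\pi^0\nu$ alone gives a lifetime below $10^{-3}\,$s, well
within the nucleosynthesis limit of about $0.02\,$s \cite{bbn}. We estimate
that the entropy released in $N_1$ decays dilutes the asymmetry by less than
$10\%$, which the margin in (\ref{result}) covers. The light masses add up to
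$0.068\eV$, and the rate of neutrinoless double beta decay is unobservably
small.

The one-loop correction to $m_\nu$ has the same flavor structure as the tree
level term, with $1/M_i$ multiplied by a function of $M_i$ \cite{loop,moffat}.
For our masses this function differs from unity by less than $10^{-4}$. The
correction is therefore absorbed by rescaling the $M_i$ in (\ref{CI}) and
(\ref{texture}) by the same small amount, with no effect on the asymmetry.

The model is strongly tuned. The largest entries of $\Omega$ are about
$2\times10^3$, far beyond the mild tuning considered in \cite{bdb}. As in
\cite{moffat}, no symmetry protects the cancellation. The bound (\ref{bound})
shows that some tuning of this kind is unavoidable. For $M_1\ge0.6\GeV$ and the
light masses used above, $\Tr\le1.2\times10^4\GeV$ requires $\mt>600\eV$, and
hence $|\Omega_{li}|>90$ for some entry.

The main theoretical uncertainty lies in the kinetic equations themselves. The
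temperatures (\ref{Tminus}) and (\ref{Tplus}) scale as $\gamma^{-2/3}$. We have
neglected the running of $\gamma$ and the changes in the rates during the short
interval between the electroweak crossover and $\Ts$.

To gauge the effect of the momentum average on the production, suppose that the
rate is proportional to $1/p$ with the same mean. The initial source is
unchanged, but it is carried by modes that relax on average
$\langle p^{-2}\rangle/\langle p^{-1}\rangle^2=1.85$ times faster. The integral
in (\ref{psi}) is convex in $k$. After readjusting $d_\tau$, the asymmetry
$L_0$ therefore falls by at most a factor $\sqrt{1.85}$, and (\ref{Tplus})
rises by at most $23\%$.

As is customary, we have identified $\Tr$ with the initial temperature. A
gradual reheating would modify the function $\psi$, and we have not computed
this effect. Finally, (\ref{bound}) constrains only the asymmetry from RH
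neutrino mixing. Lepton doublet coherences were found to be strongly damped in
\cite{doublet}, whereas Ref.~\cite{lp} argues that two-loop terms make them
efficient near the electroweak scale. Our construction does not use them. If
that enhancement is confirmed, it is an additional source to which our lower
bound does not apply.

\section{Conclusions}

The extra-term in the flavored $C\!P$ asymmetries lowers the reheat temperature
much further when the RH neutrinos are relativistic than when they decay at
rest. With three RH neutrinos whose successive masses differ by a factor of
three, and with thermal production only, the standard kinetic equations give the
observed asymmetry at $\Tr=1.2\times10^4\GeV$. This is to be compared with
$10^8\GeV$ in \cite{bdb} and with the scale of $10^6\GeV$ found in later work.

In the same regime, the washout and the neutrino masses limit the asymmetry for
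every choice of the Yukawa couplings. The upper bound (\ref{bound}) and the
solution (\ref{opt}) have the same parametric form. They determine the lowest
reheat temperature within a factor $2.4$ asymptotically, and within a factor of
about four for our benchmark. We have not closed this gap, and our bound does
not cover RH neutrinos at or above the electroweak scale.

The bound relates the reheat temperature to measurable quantities, since
$\Tr^{\rm min}\propto(M_2/\theta_2^2)^{1/3}$ at fixed mass ratios. The lowest
values need tau mixings close to the present limits. Improved searches at a few
GeV will therefore either find these particles or raise the bound.

\end{document}
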